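# Electromagnetic corrections to inclusive non-leptonic $B$ decays and the $B$-meson lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions of the $B$-meson lifetimes in the heavy-quark expansion omit the $O(\alpha)$ corrections to non-leptonic decays, which make up three quarters of the width. We calculate these corrections at leading power for the current-current operators, with full charm-mass dependence and next-to-leading logarithmic resummation. For $b\to c\bar ud$ the result is in closed form. For $b\to c\bar cs$ we reduce it exactly to two known QCD coefficients and one integral. The two widths grow by $(1.5\pm0.3)\%$ and $(1.7\pm0.6)\%$, and the total width by $(1.7\pm0.4)\%$. Combined with the NNLO QCD prediction, this gives $\tau_{B^0}=1.55^{+0.10}_{-0.07}$ ps and $\tau_{B^+}=1.67^{+0.11}_{-0.07}$ ps. The correction closes about 40% of the gap between the predicted and measured central values. The QCD uncertainty, which dominates, is unchanged.

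## 1 Introduction

The heavy-quark expansion (HQE) describes the semileptonic width and the lifetime of a $B$ meson with one set of parameters. Recently, Fael, Milutin, Prim and Vos [1] treated both in a single analysis. They find $|V_{cb}|=(42.32\pm0.30)\times10^{-3}$, $\tau_{B^0}=1.74^{+0.03}_{-0.23}$ ps and $\tau_{B^+}=1.89^{+0.04}_{-0.22}$ ps. Their lifetimes build on the NNLO calculation of Egner et al. [2], whose prediction is the more precise one:

$$\Gamma(B^0)=0.636^{+0.028}_{-0.037}\ \text{ps}^{-1},\qquad \Gamma(B^+)=0.587^{+0.025}_{-0.035}\ \text{ps}^{-1}. \tag{1}$$

The measured widths are $0.662$ and $0.610\ \text{ps}^{-1}$ [3]. Further work has addressed charmless channels [4], spectator effects at NNLO [5] and dimension-seven operators [6].

These calculations treat the non-leptonic width in pure QCD. For $\bar B\to X_ce\bar\nu$, the complete $O(\alpha)$ correction was obtained by Bigi et al. [7] and amounts to $2.3\%$. Ref. [1] lists its inclusion as a future improvement. It cannot be used consistently in a lifetime prediction without its non-leptonic counterpart. The electroweak corrections to the Wilson coefficients are known [8,9], and QED effects have been studied in exclusive $b\to c$ modes [10]. To our knowledge, the correction to the inclusive non-leptonic widths has not been calculated.

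In this work we:

1. derive the $O(\alpha)$ correction to $b\to c\bar ud$ and $b\to c\bar cs$, normalised to the Fermi constant of muon decay;
2. resum the leading and next-to-leading logarithms of $M_Z/m_b$;
3. update the total widths, lifetimes and semileptonic branching fractions.

The tools are established ones. The matching follows Sirlin [11], and the use of charge conservation is the familiar dipole algebra [12]. Fierz rearrangement into two-body currents goes back to the QCD calculations [13–16], which also contain the individual one-loop integrals. What is new is the electroweak correction assembled from them. We do not refit the moments, and we do not reduce the uncertainty of $|V_{cb}|$.

Section 2 defines the problem and gives the matching, and Sec. 3 treats the photonic corrections. Section 4 contains the results, their validation and the lifetime predictions. We conclude in Sec. 5. The integrals are listed in Appendix A.

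## 2 General theory setup

### 2.1 Non-leptonic width

We consider $b\to c\,\bar q_2q_3$, with $q_2=u,c$ and massless $q_3=d,s$. The Hamiltonian is

$$\mathcal H=\frac{4G_F}{\sqrt2}V_{cb}V^*_{q_2q_3}\,(C_1Q_1+C_2Q_2),\qquad Q_2=(\bar c\gamma^\mu P_Lb)(\bar q_3\gamma_\mu P_Lq_2), \tag{2}$$

where $Q_1$ is the colour-crossed operator. At leading power the inclusive width is that of a free quark. At lowest order it is proportional to

$$N=3C_1^2+2C_1C_2+3C_2^2=2C_+^2+C_-^2,\qquad C_\pm=C_2\pm C_1 .$$

The photon is colour blind, so $N$ also multiplies the $O(\alpha)$ correction. We will show that the width, summed over real photons, is $\Gamma=\Gamma_{\rm QCD}(1+\delta)$ with

$$\delta=\frac\alpha\pi\left[\frac23\ln\frac{M_Z^2}{m_b^2}+\Delta(\rho)+\kappa\right],\qquad \rho=\frac{m_c^2}{m_b^2}. \tag{3}$$

Here $\Delta$ is the finite one-loop term and $\kappa$ sums the terms $\alpha\,\alpha_s^n\ln^n(M_Z/m_b)$ with $n\ge1$. Masses are renormalised on shell with respect to QED.

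For $c\bar ud$, Eq. (3) is the complete $O(\alpha)$ correction at leading power. For $c\bar cs$ it is the current-current part. Electroweak penguin contributions are estimated in Sec. 4.4.

### 2.2 Electroweak matching

Up to powers of $m_b^2/M_W^2$, the one-loop Standard Model amplitude equals that of the Fermi theory with coupling $G_F$ and the regulated photon propagator

$$\frac1{k^2}\to\frac1{k^2}-\frac1{k^2-\Lambda^2},\qquad \Lambda=M_Z . \tag{4}$$

This is Sirlin's result for semileptonic decays [11]. We derive it for two arbitrary doublets, because this four-dimensional form preserves the Fierz identities used below.

Let the doublets have hypercharges $Y_1,Y_2$, with $Q=T_3+Y$. A neutral boson $V=\gamma,Z$ couples to the upper and lower left-handed components with strengths $g_{u,d}=y_V\pm t_V$. Here $t_V$ is independent of $Y$, and

$$y_\gamma=eY,\qquad y_Z=-eY\tan\theta_W .$$

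For the matching we set the external masses and momenta to zero, and use Feynman gauge with a common infrared regulator. There are three classes of graphs.

* **$W$ self-energy.** This and the coupling counterterms do not depend on $Y_{1,2}$.
* **Corrections to one fermion line.** By the Ward identity, the abelian vertex and leg corrections combine into a multiple of $(g_u-g_d)^2$. The non-abelian vertex is proportional to $g_u-g_d$. Neither depends on $Y$, and nor do the $W$ loops on the legs.
* **Exchange of $V$ between the lines.** The direct and crossed boxes are proportional to $g_{u1}g_{d2}+g_{d1}g_{u2}$ and $g_{u1}g_{u2}+g_{d1}g_{d2}$. These equal $2y_1y_2\mp2t_V^2$.

The only dependence on hypercharge is therefore a term proportional to $e^2Y_1Y_2$. Its boson propagators combine, for Euclidean $k$, into

$$\frac{M_W^2}{k^2+M_W^2}\left[\frac1{k^2}+\frac{\tan^2\theta_W}{k^2+M_Z^2}\right]=\frac1{k^2}-\frac1{k^2+M_Z^2}, \tag{5}$$

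where we used $M_W=M_Z\cos\theta_W$. The right-hand side is what the Fermi theory gives with Eq. (4).

The matching coefficient is thus independent of $Y_1$ and $Y_2$, and can be fixed in muon decay. There the Fermi theory is finite for $\Lambda\to\infty$ and its coupling is $G_F$ by definition. Top-quark corrections to the $b\to c$ vertex are common to all $b\to c$ decays and belong to the definition of $V_{cb}$.

## 3 Photonic corrections

### 3.1 Decomposition into dipoles

Give the four fermion legs outgoing charges $e_i$, with $\sum_ie_i=0$. Every $O(\alpha)$ contribution, whether real, virtual or a counterterm, is quadratic in the $e_i$. Substituting $e_i^2=-\sum_{j\ne i}e_ie_j$ gives

$$\delta=-\frac\alpha\pi\sum_{i<j}e_ie_j\,F_{ij}(\Lambda), \tag{6}$$

with charge-independent coefficients $F_{ij}$. Setting $e_i=-e_j=1$ and the other two charges to zero identifies $F_{ij}$. It is the inclusive correction in a theory where only legs $i$ and $j$ are charged.

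For $(b,c,\bar q_2,q_3)$ the outgoing charges are $(\frac13,\frac23,-\frac23,-\frac13)$, so that

$$\Delta=-\frac29\left(F_{bc}+F_{\bar q_2q_3}\right)+\frac29\left(F_{b\bar q_2}+F_{cq_3}\right)+\frac19F_{bq_3}+\frac49F_{c\bar q_2}. \tag{7}$$

In each dipole the two charged fields can be put into one current. Omitting colour and overall signs, the Fierz identities read

$$(\bar c\gamma^\mu P_Lb)(\bar q_3\gamma_\mu P_Lq_2)=(\bar q_3\gamma^\mu P_Lb)(\bar c\gamma_\mu P_Lq_2)=2\,(\bar cP_Rq_3^C)(\overline{q_2^C}P_Lb). \tag{8}$$

The width then factorises into a two-body decay and a two-point spectral function. Only one of the two receives a correction.

The first two forms in Eq. (8) involve $V-A$ currents, so the corresponding four dipoles are ultraviolet finite. The dipoles $b\bar q_2$ and $cq_3$ involve bare scalar currents $S$. With the regulator (4), the pole and bare masses of a fermion of unit charge obey

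$$m=m_0\left[1+\frac{3\alpha}{4\pi}\left(\ln\frac{\Lambda^2}{m^2}+\frac12\right)\right].$$

The product $m_0S$ is finite. The correction for $S$ is therefore the one for $m_0S$, with the Born term expressed through $m$, plus

$$\frac\alpha\pi\left(\frac32\ln\frac{\Lambda^2}{m^2}+\frac34\right). \tag{9}$$

For these two dipoles we write $F_{ij}(\Lambda)=F_{ij}+\frac32\ln(\Lambda^2/m_b^2)$. Their total weight is $4/9$, which gives the logarithm in Eq. (3). Equation (7) refers to the finite parts.

### 3.2 One-loop inputs

We need four published functions, obtained from their QCD forms by $C_F\alpha_s\to\alpha$. Define

$$\Phi(y)=2\,\mathrm{Li}_2(y)+\ln y\ln(1-y).$$

Consider a fermion of mass $m$ decaying into a massless fermion and a neutral boson of squared mass $xm^2$. The rate is multiplied by $1+\frac\alpha\pi g(x)$. For spin one [17], and for the scalar current $m_0S$ [18],

$$
\begin{aligned}
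g_V&=-\Phi(x)-\frac{\pi^2}3-\frac{5+4x}{2(1+2x)}\ln(1-x)-\frac{x(1+x)(1-2x)}{(1-x)^2(1+2x)}\ln x+\frac{5+9x-6x^2}{4(1-x)(1+2x)},\\
g_S&=-\Phi(x)-\frac{\pi^2}3+\frac94+\left(\frac1x-\frac52\right)\ln(1-x)-\frac{x\ln x}{1-x}.
\end{aligned}\tag{10}
$$

The spectral function of one massive and one massless fermion, at squared invariant mass $m^2/z$, is multiplied by $1+\frac\alpha\pi p(z)$, with [19]

$$
\begin{aligned}
p_V&=\Phi(z)-\frac{4+5z}{2(2+z)}\ln(1-z)-\frac{z(5+4z-5z^2)}{2(1-z)^2(2+z)}\ln z+\frac{6-9z-5z^2}{4(1-z)(2+z)},\\
p_S&=\Phi(z)+\frac94+\left(z-\frac52\right)\ln(1-z)+\left(\frac32-z-\frac z{1-z}\right)\ln z .
\end{aligned}\tag{11}
$$

The divergence of the $V-A$ current is proportional to $m_0S$. Hence $g_S$ and $p_S$ also describe its spin-zero part.

### 3.3 Relation to the QCD corrections

One-gluon corrections obey Eq. (6) with $e_ie_j$ replaced by $\mathbf T_i\cdot\mathbf T_j$. For a pair that forms a colour singlet in either of the two interfering amplitudes, $-\mathbf T_i\cdot\mathbf T_j=C_F$.

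In the square of $Q_1$, only the pairs $bq_3$ and $c\bar q_2$ contribute. In the interference of $Q_1$ and $Q_2$, all four $V-A$ pairs have weight $C_F$. Colour conservation, $-\sum_{j\ne i}\mathbf T_i\cdot\mathbf T_j=C_F$, then gives the two scalar pairs the weight $-C_F$.

Let the $C_iC_j$ term of the width be multiplied by $1+k_{ij}\alpha_s/\pi$. Then

$$
\begin{aligned}
k_{11}&=\tfrac43\left(F_{bq_3}+F_{c\bar q_2}\right),\\
k_{12}&=\tfrac43\left(F_{bc}+F_{\bar q_2q_3}+F_{bq_3}+F_{c\bar q_2}-F_{b\bar q_2}-F_{cq_3}\right).
\end{aligned}\tag{12}
$$

Comparison with Eq. (7) gives a relation that is exact in the quark masses:

$$\boxed{\ \Delta=\tfrac12k_{11}-\tfrac16k_{12}-\tfrac13F_{bq_3}\ } \tag{13}$$

The scheme and scale dependence of $k_{12}$ is a mass-independent constant. Our convention is fixed by the massless value given in Sec. 4.3.

### 3.4 Resummation

The coefficients evolve as $d\vec C/d\ln\mu=\gamma^T\vec C$. In the basis $(Q_1,Q_2)$, the QED terms of $\gamma$ are [8]

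$$\gamma\supset-\frac83\,\frac\alpha{4\pi}\,\mathbb 1+\frac{\alpha\,\alpha_s}{(4\pi)^2}\begin{pmatrix}194/9&-2/3\\25/3&-49/9\end{pmatrix}. \tag{14}$$

The one-loop term is proportional to the identity. It commutes with the QCD evolution, so its logarithm multiplies the resummed QCD width.

A finite $O(\alpha)$ change of scheme is also proportional to the identity. It leaves Eq. (14) unchanged and cancels between the matching and the matrix element. We may therefore combine Eq. (14) with the result of Sec. 3.1.

Let $t=\ln[\alpha_s(\mu)/\alpha_s(M_Z)]$ and $\xi=C_-/C_+=e^{18t/23}$. Write the effect of the two-loop term as $C_\pm\to C_\pm(1+\frac\alpha{4\pi}\epsilon_\pm)$. With $\beta_0=23/3$,

$$\frac{d\epsilon_+}{dt}=-\frac3{46}\left(\frac{107}9-9\xi\right),\qquad \frac{d\epsilon_-}{dt}=-\frac3{46}\left(\frac{38}9-\frac{18}\xi\right).$$

The solutions that vanish at $t=0$ are

$$\epsilon_+=-\frac{107}{138}\,t+\frac34(\xi-1),\qquad \epsilon_-=-\frac{19}{69}\,t+\frac32\left(1-\frac1\xi\right).$$

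Inserting them into $N$ at $\mu=m_b$ gives

$$\kappa=\frac{\frac32(\xi^2-1)-\frac1{69}(107+19\xi^2)\,t}{2(2+\xi^2)}=0.11 \tag{15}$$

for $\alpha_s(m_b)/\alpha_s(M_Z)=1.85$. We neglect the running of $\alpha$ and the QED term in the running of $\alpha_s$. Both change the width by less than $0.05\%$.

## 4 Results

### 4.1 The channel $b\to c\bar ud$

Let $xm_b^2$ be the squared invariant mass of the pair that contains the charm quark, and let $z=\rho/x$. The second form in Eq. (8) gives the spin-one and spin-zero Born distributions $w_1$ and $w_0$. The third form gives $w_S$:

$$
\begin{aligned}
w_1&=(1-x)^2(1+2x)(1-z)^2(2+z),\\
w_0&=3z(1-x)^2(1-z)^2,\\
w_S&=12x(1-x)^2(1-z)^2 .
\end{aligned}
$$

Both $w_1+w_0$ and $w_S$ integrate over $\rho<x<1$ to the phase-space function

$$f=f_0-12\rho^2\ln\rho,\qquad f_0=1-8\rho+8\rho^3-\rho^4 .$$

Using Eqs. (9)–(11), we have

$$
\begin{aligned}
F_{bd}&=\frac1f\int_\rho^1dx\,\big[w_1g_V(x)+w_0g_S(x)\big], & F_{b\bar u}&=\frac34+\frac1f\int_\rho^1dx\,w_S\,g_S(x),\\
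F_{c\bar u}&=\frac1f\int_\rho^1dx\,\big[w_1p_V(z)+w_0p_S(z)\big], & F_{cd}&=\frac34-\frac32\ln\rho+\frac1f\int_\rho^1dx\,w_S\,p_S(z).
\end{aligned}\tag{16}
$$

The remaining dipoles are $F_{\bar ud}=p_V(0)=3/4$ and $F_{bc}=-h/(2f)$. Here $h$ is the one-loop function of the semileptonic width [20], reproduced in Eq. (A.3).

The integrals are evaluated in Appendix A. We abbreviate

$$\ell=\ln\rho,\qquad \lambda=\ln(1-\rho),\qquad E=\frac{\pi^2}6-\mathrm{Li}_2(\rho),$$

$$X=f_0\,\Phi(\rho)+12\rho^2\big[3\zeta_3-3\,\mathrm{Li}_3(\rho)+\ell\,\mathrm{Li}_2(\rho)\big].$$

Equation (7) then becomes

$$
\begin{aligned}
9f\,\Delta_{c\bar ud}={}&h+\left(\tfrac{21}2-\pi^2\right)f+3X-\lambda\left(\tfrac{77}4-352\rho+352\rho^3-\tfrac{77}4\rho^4\right)\\
&-E\left(3-72\rho-468\rho^2-96\rho^3+6\rho^4\right)-\ell^2\left(108\rho^2+48\rho^3-3\rho^4\right)\\
&-\ell\left(69\rho+\tfrac{63}2\rho^2-265\rho^3+\tfrac{53}4\rho^4\right)\\
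&+\tfrac{91}8-\tfrac{1041}4\rho-\tfrac{63}8\rho^2+\tfrac{1101}4\rho^3-\tfrac{37}2\rho^4 .
\end{aligned}\tag{17}
$$

The massless limit is $\Delta=\frac{125}{72}-\frac{\pi^2}{18}$. Numerical values are given in Table 1.

| $m_c/m_b$ | $F_{bc}$ | $F_{bd}$ | $F_{b\bar u}$ | $F_{c\bar u}$ | $F_{cd}$ | $\Delta_{c\bar ud}$ | $\Delta_{\rm sl}$ |
|---|---|---|---|---|---|---|---|
| 0 | −1.810 | −1.810 | −0.935 | 0.750 | 4.625 | 1.188 | 2.882 |
| 0.20 | −1.422 | −1.773 | −0.881 | 1.936 | 5.696 | 1.882 | 3.522 |
| 0.25 | −1.333 | −1.753 | −0.852 | 2.330 | 6.029 | 2.121 | 3.731 |
| 0.30 | −1.253 | −1.728 | −0.817 | 2.730 | 6.356 | 2.364 | 3.940 |

*Table 1: Dipole functions and finite corrections. The last column is used for validation in Sec. 4.3.*

### 4.2 The channel $b\to c\bar cs$

Here we use Eq. (13). The coefficients $k_{11}$ and $k_{12}$ are tabulated for on-shell masses, $m_s=0$ and $\mu=m_b$ in Table 2 of Ref. [16]. They were reproduced independently in Ref. [21].

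The remaining dipole involves the Born spectral functions of the $c\bar c$ pair. With $\beta=\sqrt{1-4z}$,

$$F_{bs}=\frac{\int_{4\rho}^1dx\,(1-x)^2\beta\,\big[(1+2x)(1-z)\,g_V(x)+3z\,g_S(x)\big]}{\int_{4\rho}^1dx\,(1-x)^2\beta\,\big[(1+2x)(1-z)+3z\big]} . \tag{18}$$

In the variable $u=(x-4\rho)/(1-4\rho)$, the weight is $\sqrt u\,(1-u)^2$ times a smooth function. We use the three-point Gauss–Jacobi rule, with nodes $0.110,\ 0.394,\ 0.732$ and weights $0.365,\ 0.507,\ 0.128$. It reproduces the exact Born width to $0.2\%$. The results are in Table 2.

| $m_c/m_b$ | $k_{11}$ [16] | $k_{12}$ [16] | $F_{bs}$ | $\Delta_{c\bar cs}$ |
|---|---|---|---|---|
| 0.2 | 2.40 | −3.50 | −1.72 | 2.36 |
| 0.3 | 6.44 | 0.82 | −1.55 | 3.60 |

*Table 2: Finite correction to $b\to c\bar cs$.*

The massless entry for $k_{11}$ in Ref. [16] differs from the exact value by $0.07$. An error of that size would change the width by $0.01\%$.

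### 4.3 Validation

**Massless QCD.** At $\rho=0$ we find

$$F_{bc}=F_{bd}=\tfrac{25}8-\tfrac{\pi^2}2,\qquad F_{\bar ud}=F_{c\bar u}=\tfrac34,\qquad F_{b\bar u}=4-\tfrac{\pi^2}2,\qquad F_{cd}=\tfrac{37}8 .$$

Equation (12) gives $k_{11}=\frac23(\frac{31}4-\pi^2)$ and $k_{12}=-\frac23(\frac74+\pi^2)=-7.75$. These are the known values [13,21]. The second also confirms that our convention for $k_{12}$ is that of Ref. [16].

**Anomalous dimension.** The first term of Eq. (14) multiplies the width by $1+\frac{2\alpha}{3\pi}\ln(M_Z^2/m_b^2)$. This agrees with the logarithm found from the scalar dipoles.

**Mass logarithms.** Each dipole that contains the charm quark has $fF_{ij}\supset-12\rho\ln\rho$, and the others have no such term. This is the term generated by converting $m_c(m_b)$ to the pole mass in $f=1-8\rho+\dots$

**Semileptonic width.** For $b\to ce\bar\nu$ the charges are $(\frac13,\frac23,0,-1)$. Equation (6) gives

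$$\delta_{\rm sl}=\frac\alpha\pi\left[\ln\frac{M_Z^2}{m_b^2}+\Delta_{\rm sl}\right],\qquad \Delta_{\rm sl}=-\frac29F_{bc}+\frac13F_{bd}+\frac23F_{cd}.$$

At $m_c/m_b=0.239$, interpolation in Table 1 gives $\Delta_{\rm sl}=3.68$. The direct numerical calculation of Ref. [7] gives $5.516(14)-\frac{11}6=3.683(14)$. This tests the matching, the dipole decomposition and the mass dependence together.

### 4.4 Size of the corrections and uncertainties

We use $\alpha=1/133$, $M_Z=91.19$ GeV and $m_b=4.573$ GeV, so the logarithm in Eq. (3) is $3.99$. We take $m_c/m_b=0.25\pm0.05$, which covers short-distance and pole definitions of the masses. For $c\bar cs$ we use the midpoint of Table 2. This gives

$$\delta_{c\bar ud}=(1.49\pm0.26)\%,\qquad \delta_{c\bar cs}=(1.69\pm0.63)\% . \tag{19}$$

The errors are estimates of omitted terms, added in quadrature.

* **Mass ratio.** Its range gives $0.06\%$ for $c\bar ud$ and $0.15\%$ for $c\bar cs$.
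* **Mixed corrections.** For non-logarithmic $O(\alpha\alpha_s)$ terms we assign half of $\frac\alpha\pi\Delta$, which is $0.25\%$ and $0.36\%$.
* **Electroweak penguins.** These affect only $c\bar cs$. Their tree-level interference is approximately $2[C_9(3C_1+C_2)+C_{10}(C_1+3C_2)]/N$. For $C_1=-0.26$, $C_2=1.11$, $C_9\simeq-1.3\alpha$ and $C_{10}\simeq0.3\alpha$ [22], this is $0.2\%$. We assign $0.3\%$ to all penguin terms.
* **QED mass definition.** The on-shell and $\overline{\rm MS}$ definitions of $m_c$ differ by about $0.3\%$ at $O(\alpha)$. The effect on $c\bar ud$ cancels against that on the semileptonic width from which $|V_{cb}|$ is extracted. We assign the remaining $0.4\%$ to $c\bar cs$.

### 4.5 Lifetime and total rate predictions

The widths in Eq. (1) contain no QED corrections. Their inputs come from a semileptonic fit [23] that does include them. We therefore multiply each channel by its own factor $1+\delta$, using $\delta_{\rm sl}=2.3\%$ [7] for the semileptonic modes.

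The weights of the channels are listed in Table 3. They follow from the branching fractions $10.57\%$ and $11.46\%$ per light lepton [2], the ratio $\Gamma_\tau/\Gamma_e=0.21$ [1], and $\mathcal B(b\to c\bar cs)=23\%$ [21]. For $B^+$ we rescale the last number by the lifetime ratio. Moving 5% of the width between the two non-leptonic classes changes the result by only $0.01\%$.

| | semileptonic | $c\bar cs$ | $c\bar ud$ and rest | $\delta_{\rm tot}$ |
|---|---|---|---|---|
| $B^0$ | 0.234 | 0.23 | 0.536 | 1.73% |
| $B^+$ | 0.253 | 0.25 | 0.497 | 1.75% |

*Table 3: Channel weights and correction to the total width.*

For the uncertainty we treat the $O(\alpha\alpha_s)$ estimates as fully correlated between channels, including the semileptonic one. We allow $\pm2\%$ on the $\tau$ and rare modes, whose corrections we have not calculated. We allow a further $0.15\%$ of the total width for non-logarithmic QED corrections to power-suppressed terms. This yields

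$$\delta_{\rm tot}=(1.7\pm0.4)\% , \tag{20}$$

and hence

$$
\begin{aligned}
\Gamma(B^0)&=0.647^{+0.029}_{-0.038}\ \text{ps}^{-1}, & \tau_{B^0}&=1.55^{+0.10}_{-0.07}\ \text{ps},\\
\Gamma(B^+)&=0.597^{+0.026}_{-0.036}\ \text{ps}^{-1}, & \tau_{B^+}&=1.67^{+0.11}_{-0.07}\ \text{ps}.
\end{aligned}\tag{21}
$$

The shortfall relative to experiment drops from $3.9\%$ to $2.3\%$ for $B^0$, and from $3.8\%$ to $2.1\%$ for $B^+$. Both predictions now lie about $0.5\sigma$ below the measurements, compared with $0.9\sigma$ before. The errors in Eq. (21) are inherited almost entirely from Ref. [2].

The predicted semileptonic branching fractions become $10.63\%$ for $B^0$ and $11.52\%$ for $B^+$, with the uncertainties of Ref. [2]. The common factor cancels in the lifetime ratio.

In a unified analysis such as Ref. [1], the data fix $\Gamma^{\rm SL}$, so the relevant quantity is a ratio. The weighted non-leptonic correction is $1.55\%$, which gives

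$$\frac{\Gamma^{\rm NL}}{\Gamma^{\rm SL}}=\frac{1.0155}{1.023}\left(\frac{\Gamma^{\rm NL}}{\Gamma^{\rm SL}}\right)_{\rm QCD}=0.993\left(\frac{\Gamma^{\rm NL}}{\Gamma^{\rm SL}}\right)_{\rm QCD}. \tag{22}$$

Including only the semileptonic correction would give $0.978$, overstating the QED effect by a factor of three. Equation (22) also shows that the corrections calculated here cannot account for the $13\%$ deficit in the central widths of Ref. [1].

## 5 Conclusion

We have calculated the leading-power $O(\alpha)$ corrections to the dominant non-leptonic $B$ decays and resummed their logarithms to next-to-leading order. The main results are the closed form (17) for $b\to c\bar ud$ and the relation (13), which determines the current-current correction to $b\to c\bar cs$.

The total width increases by $(1.7\pm0.4)\%$. This is about half of the present QCD uncertainty and moves the prediction towards experiment. The correction is a multiplicative factor for each channel. It can therefore be combined directly with the newer QCD results [4–6] and with future fits, and it applies equally to the leading term for $B_s$ mesons and $b$ baryons.

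Three electromagnetic effects remain to be calculated in full:

* the non-logarithmic $O(\alpha\alpha_s)$ terms;
* the electroweak penguin contributions;
* the finite $O(\alpha)$ corrections to the power-suppressed terms.

## A Dipole integrals

After changing variable to $z$ where appropriate, every integrand in Eq. (16) is a Laurent polynomial times $1$, $\ln y$, $\ln(1-y)$ or $\Phi(y)$. Define

$$(a_n,b_n,c_n,d_n)=\int_\rho^1dy\,y^{n-1}\big(1,\ \ln y,\ \ln(1-y),\ \Phi(y)\big).$$

For $n=0$,

$$a_0=-\ell,\qquad b_0=-\tfrac12\ell^2,\qquad c_0=-E,\qquad d_0=3\zeta_3-3\,\mathrm{Li}_3(\rho)+\ell\,\mathrm{Li}_2(\rho).$$

For $n\neq0$ we integrate by parts with the primitive $(y^n-1)/n$ and use $\Phi'=-\ln(1-y)/y-\ln y/(1-y)$. This gives

$$
\begin{aligned}
a_n&=\frac{1-\rho^n}n, & c_n&=a_n\lambda-\frac1n{\sum_k}'a_k,\\
b_n&=-\frac{a_n+\rho^n\ell}n, & d_n&=a_n\Phi(\rho)+\frac{c_n-c_0}n-\frac1n{\sum_k}'b_k .
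\end{aligned}\tag{A.1}
$$

The primed sum means $\sum_{k=1}^n$ for $n>0$ and $-\sum_{k=n+1}^0$ for $n<0$. Collecting terms,

$$
\begin{aligned}
fF_{bd}={}&-\tfrac{\pi^2}3f-X-\lambda\left(\tfrac{31}{12}-\tfrac{80}3\rho+\tfrac{80}3\rho^3-\tfrac{31}{12}\rho^4\right)-E\left(1-8\rho-36\rho^2\right)\\
&-\ell\left(\rho+\tfrac{15}2\rho^2-\tfrac{47}3\rho^3+\tfrac{31}{12}\rho^4\right)+\tfrac{25}8-\tfrac{307}{12}\rho+\tfrac{21}8\rho^2+\tfrac{247}{12}\rho^3-\tfrac34\rho^4,\\[4pt]
fF_{c\bar u}={}&X-\lambda\left(\tfrac{31}{12}-\tfrac{80}3\rho+\tfrac{80}3\rho^3-\tfrac{31}{12}\rho^4\right)+\left(E-\tfrac12\ell^2\right)\left(36\rho^2+8\rho^3-\rho^4\right)\\
&-\ell\left(11\rho+\tfrac{15}2\rho^2-\tfrac{77}3\rho^3+\tfrac{31}{12}\rho^4\right)+\tfrac34-\tfrac{247}{12}\rho-\tfrac{21}8\rho^2+\tfrac{307}{12}\rho^3-\tfrac{25}8\rho^4,\\[4pt]
fF_{b\bar u}={}&\left(3-\tfrac{\pi^2}3\right)f-X+\lambda\left(\tfrac5{12}+\tfrac{212}3\rho-36\rho^2-\tfrac{116}3\rho^3+\tfrac{43}{12}\rho^4\right)-E\left(1-32\rho-72\rho^2\right)\\
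&-\ell\left(\rho-\tfrac{39}2\rho^2-\tfrac{47}3\rho^3+\tfrac{25}{12}\rho^4\right)+1-\tfrac{535}{12}\rho+\tfrac{109}8\rho^2+\tfrac{379}{12}\rho^3-\tfrac{13}8\rho^4,\\[4pt]
fF_{cd}={}&3f+X-\lambda\left(\tfrac{43}{12}-\tfrac{116}3\rho-36\rho^2+\tfrac{212}3\rho^3+\tfrac5{12}\rho^4\right)+E\left(72\rho^2+32\rho^3-\rho^4\right)\\
&-\ell^2\left(18\rho^2+16\rho^3-\tfrac12\rho^4\right)-\ell\left(11\rho+\tfrac{33}2\rho^2-\tfrac{173}3\rho^3-\tfrac{23}{12}\rho^4\right)\\
&+\tfrac{13}8-\tfrac{379}{12}\rho-\tfrac{109}8\rho^2+\tfrac{535}{12}\rho^3-\rho^4 .
\end{aligned}\tag{A.2}
$$

The function of Ref. [20] is

$$
\begin{aligned}
h={}&-(1-\rho^2)\left(\tfrac{25}4-\tfrac{239}3\rho+\tfrac{25}4\rho^2\right)+\rho\ell\left(20+90\rho-\tfrac43\rho^2+\tfrac{17}3\rho^3\right)+\rho^2\ell^2(36+\rho^2)\\
&+(1-\rho^2)\left(\tfrac{17}3-\tfrac{64}3\rho+\tfrac{17}3\rho^2\right)\lambda-4(1+30\rho^2+\rho^4)\,\ell\lambda+6(1+16\rho^2+\rho^4)E\\
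&-32\rho^{3/2}(1+\rho)\left[\pi^2-4\,\mathrm{Li}_2(\sqrt\rho)+4\,\mathrm{Li}_2(-\sqrt\rho)-2\ell\ln\frac{1-\sqrt\rho}{1+\sqrt\rho}\right].
\end{aligned}\tag{A.3}
$$

## References

[1] M. Fael, I. S. Milutin, M. Prim and K. K. Vos, arXiv:2609.28752.

[2] M. Egner, M. Fael, A. Lenz, M. L. Piscopo, A. V. Rusov, K. Schönwald and M. Steinhauser, JHEP 04 (2025) 106, arXiv:2412.14035.

[3] Heavy Flavor Averaging Group, arXiv:2411.18639; values as quoted in Ref. [1].

[4] S. Meiser, P. Morell, A. Picazo and J. Virto, arXiv:2607.07198.

[5] F. Moretti, U. Nierste, P. Reeck and M. Steinhauser, arXiv:2604.24841.

[6] *Dimension-Seven Two-Quark Contributions to Inclusive Nonleptonic b-Hadron Decays*, arXiv:2612.17310; A. Mohamed, arXiv:2610.25311.

[7] D. Bigi, M. Bordone, P. Gambino, U. Haisch and A. Piccione, JHEP 11 (2023) 163, arXiv:2309.02849.

[8] A. J. Buras, M. Jamin and M. E. Lautenbacher, Nucl. Phys. B 400 (1993) 75, hep-ph/9211321.

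[9] P. Gambino and U. Haisch, JHEP 10 (2001) 020.

[10] M. Beneke, P. Böer, G. Finauri and K. K. Vos, arXiv:2107.03819.

[11] A. Sirlin, Rev. Mod. Phys. 50 (1978) 573; Nucl. Phys. B 196 (1982) 83.

[12] S. Catani and M. H. Seymour, Nucl. Phys. B 485 (1997) 291.

[13] G. Altarelli, G. Curci, G. Martinelli and S. Petrarca, Nucl. Phys. B 187 (1981) 461.

[14] Q. Hokim and X. Y. Pham, Ann. Phys. 155 (1984) 202.

[15] E. Bagan, P. Ball, V. M. Braun and P. Gosdzinsky, Nucl. Phys. B 432 (1994) 3.

[16] E. Bagan, P. Ball, B. Fiol and P. Gosdzinsky, Phys. Lett. B 351 (1995) 546, hep-ph/9502338.

[17] M. Jeżabek and J. H. Kühn, Nucl. Phys. B 314 (1989) 1.

[18] A. Czarnecki and S. Davidson, Phys. Rev. D 48 (1993) 4183.

[19] D. J. Broadhurst, Phys. Lett. B 101 (1981) 423; L. J. Reinders, H. Rubinstein and S. Yazaki, Phys. Rept. 127 (1985) 1.

[20] Y. Nir, Phys. Lett. B 221 (1989) 184.

[21] F. Krinner, A. Lenz and T. Rauh, Nucl. Phys. B 876 (2013) 31, arXiv:1305.5390.

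[22] G. Buchalla, A. J. Buras and M. E. Lautenbacher, Rev. Mod. Phys. 68 (1996) 1125.

[23] G. Finauri and P. Gambino, JHEP 02 (2024) 206, arXiv:2310.20324.
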